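\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amscd}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{Thm}[subsection]{Theorem}
\newtheorem{Prop}[subsection]{Proposition}
\newtheorem{Lem}[subsection]{Lemma}
\newtheorem{Cor}[subsection]{Corollary}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb R}\newcommand{\CC}{\mathbb C}
\newcommand{\VV}{\mathbb V}\newcommand{\FF}{\mathbb F}
\newcommand{\kk}{\mathbf k}
\newcommand{\cB}{\mathcal B}\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\wt}{\widetilde}
\newcommand{\tD}{\widetilde\Delta}\newcommand{\tN}{\widetilde\nabla}
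\newcommand{\bQ}{\overline{\mathcal Q}}
\newcommand{\id}{\mathrm{id}}\newcommand{\LS}{\mathrm{LS}}
\newcommand{\IC}{\mathrm{IC}}\newcommand{\SBim}{\mathrm{SBim}}
\newcommand{\rmod}{\textup{mod-}}
\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}\DeclareMathOperator{\Tilt}{Tilt}
\DeclareMathOperator{\sgn}{sgn}\DeclareMathOperator{\pos}{pos}

\title[The Structure Theorem for quasi-split real groups]
{A short proof of Soergel's Structure Theorem for quasi-split real groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ionov and Yun proved analogs of Soergel's Struktursatz and Endomorphismensatz
for free-monodromic tilting sheaves on the flag variety of a nice quasi-split
real group. We give a shorter proof, in which full faithfulness comes from
comparing two explicit products of coroots. It uses no localization of
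categories, no reduction to Levi subgroups and no computation of vanishing
cycles in rank one. We also show that niceness is necessary.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Soergel theory for complex groups}
Two theorems of Soergel \cite{S1} translate a regular block of category
$\mathcal O$ into commutative algebra. The Endomorphismensatz computes the
endomorphisms of the big projective object. The Struktursatz says that the
functor $\VV$ which it corepresents is fully faithful on projectives. In the
sheaf-theoretic version \cite{BY,BR}, projectives are replaced by the tilting
objects of the completed monodromic Hecke category $\cH$, and $\VV$ becomes a
monoidal equivalence from $\Tilt(\cH)$ to the category $\SBim$ of Soergel
bimodules.

\subsection{Soergel theory for real groups}
For Harish-Chandra modules of a quasi-split group, such a description was
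found by Bezrukavnikov and Vilonen \cite{BV} in their work on Soergel's
conjecture \cite{S2}. A geometric theory is due to Ionov and Yun \cite{IY}.
They introduced tilting objects in the completed category $\cM$ of
$G(\RR)$-equivariant monodromic sheaves on the enhanced flag variety, and a
real Soergel functor $\VV_\RR$, the microlocal stalk at a regular covector.
Their main theorem \cite[Theorem 1.7]{IY} describes $\Tilt(\cM)$ by means of
$\VV_\RR$. It is the basis of their proof of Koszul duality.

The proof in \cite{IY} localizes $\Tilt(\cM)$ in codimension one and compares
the result with the tilting category of a Levi subgroup. It then passes to the
adjoint Levi by twisting and de-equivariantization, and ends by examining
vanishing cycles of tilting sheaves for $\mathrm{PGL}_2(\CC)$,
$\mathrm{PGL}_2(\RR)$ and $\mathrm{PU}(2,1)$. Compatibility with the Hecke
action is a separate microlocal calculation. The purpose of this paper is to
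prove the theorem without these steps.

\subsection{Main result}\label{ss:main}
The coefficient field $\kk$ is algebraically closed of characteristic zero.
Let $G$ be a connected complex reductive group with a quasi-split real
structure $\sigma$. Let $T\subset B$ be a $\sigma$-stable maximal torus and
Borel subgroup, with Weyl group $W$ and real Weyl group $W^\sigma$. Write
$\cR\twoheadrightarrow\cS$ for the completed group rings of $\pi_1(T)$ and
$\pi_1(T/T(\RR)^\circ)$. The group $W^\sigma$ acts on the right on
$\LS=\Hom(\pi_0(T(\RR)),\kk^\times)$ by the cross action \eqref{e:cross}. Put
\[
\cB_0=\Big\{(b_\chi)\in\prod_{\chi\in\LS}\cS\ :\
b_{\chi w}=w^{-1}(b_\chi)\text{ for all }w\in W^\sigma\Big\},
\qquad \cB=\cB_0\otimes_{\cR^W}\cR .
\]
Soergel bimodules act on $\rmod\cB$ by tensor product over $\cR$. Following
\cite{IY}, call $G_\RR$ \emph{nice} if $L(\RR)\to L^{\mathrm{ad}}(\RR)$ is onto
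whenever $L$ is the Levi factor of a real parabolic subgroup and
$L^{\mathrm{ad}}_\RR\cong\mathrm{PGL}_{2,\RR}$.

\begin{Thm}\label{t:main}
Let $G_\RR$ be quasi-split, and fix any regular covector to define $\VV_\RR$.
\begin{enumerate}
\item The action of $\Tilt(\cH)$ preserves $\Tilt(\cM)$, and $\VV_\RR$ lifts to
a faithful functor $\VV^\sharp_\RR\colon\Tilt(\cM)\to\rmod\cB$ of module
categories over $\Tilt(\cH)\cong\SBim$.
\item \textup{(Struktursatz)} The functor $\VV_\RR^\sharp$ is fully faithful if
and only if $G_\RR$ is nice.
\item \textup{(Endomorphismensatz)} Suppose $G_\RR$ is nice. The blocks of $\cM$
are indexed by $a\in\LS/W^\sigma$. There are indecomposable tilting sheaves
$\cT^a$, one in each block, such that $\bigoplus_a\cT^a$ corepresents
$\VV_\RR^\sharp$ and $\End(\bigoplus_a\cT^a)\cong\cB$.
\end{enumerate}
\end{Thm}

For nice groups this is \cite[Theorem 1.7]{IY}. We use no result of \cite{IY}
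or \cite{BV}. The outside inputs are Soergel theory for complex groups, the
Matsuki correspondence for sheaves, and the fact that $K$-orbits are affinely
embedded in the flag variety.

The idea is the following. By adjunction one only has to study maps
$\cL_\chi\star\cK\to\cL_{\chi'}$, where $\cL_\chi,\cL_{\chi'}$ live on the closed
orbit and $\cK\in\Tilt(\cH)$. We filter $\cK$ by standard objects $\tD_w$. By
the real Bruhat decomposition, only those $w\in W^\sigma$ with $\chi w=\chi'$
contribute. To such a $w$ we attach a product of coroots
$e_w/h_{\chi,w}\in\cS$. An elementary algebraic argument shows that the leading
term at $w$ of any $\cB$-linear map is divisible by this product. On the other
hand, composing simple intertwiners gives a morphism of sheaves whose leading
term divides it. Full faithfulness follows by induction along the filtration.
Niceness is used once, to see that a local system on a circle is nontrivial.

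\subsection{Relation to earlier work}
The definitions are those of \cite{IY}. So are three ideas that we keep and
prove afresh: the reduction to the closed orbit by generation and adjunction,
the induction along $\mathbb P^1$-fibrations in Lemma \ref{l:descent}, and the
use of the dual $K$-orbits to bound cohomological degrees.

Comparing two Hom spaces along a filtration is a method of Ginzburg \cite{G}.
Lemma \ref{l:lead} is modeled on the leading coefficients in the nil-Hecke ring
\cite{KK}. Proposition \ref{p:int} imitates the Gindikin--Karpelevich
factorization of intertwining operators and of Shahidi's local coefficients
\cite{Sh}. The coalgebra structure on the big tilting sheaf comes from
\cite{BY}, and the gluing in Proposition \ref{p:corep} is that of Bondal and
Kapranov \cite{BK}. For complex groups, Taylor \cite{T} used the longest element
of $W$ to show that the sheaf corepresenting vanishing cycles is tilting, and
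we adapt this idea. On the Koszul dual side, a proof of full faithfulness
without reduction to small rank was given for connected symmetric subgroups by
Larson and Romanov \cite{LR}.

\subsection{Organization of the paper}
Section \ref{s:prelim} fixes notation and states the results we quote. Section
\ref{s:tilt} identifies the tilting sheaves with the summands of sums of objects
$\cL_\chi\star\cK$. Section \ref{s:V} deduces from three formal properties of
$\VV_\RR$ that it is a module functor. The morphisms of sheaves are constructed
in Section \ref{s:int}. Section \ref{s:str} contains the algebraic bound and the
proof of Theorem \ref{t:main}.

\section{Preliminaries}\label{s:prelim}

In this section we recall the objects that appear in Theorem \ref{t:main}. We
write $\Hom^j(A,A')=\Hom(A,A'[j])$, and $\rmod A$ denotes finitely generated
modules.

\subsection{The real Weyl group}
The group $W^\sigma$ is the Weyl group of the restricted root system. Its
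elements have representatives in $G(\RR)$, and it acts faithfully on $\cS$ as a
reflection group. Its simple reflections are the longest elements of the
subgroups $\langle s,\sigma s\rangle$, with $s\in W$ simple. The length function
$\ell$ of $W$ is additive along reduced expressions in $W^\sigma$. See
\cite{BT} and \cite[\S1]{St}. On $\LS$, Vogan's cross action \cite[\S4]{V2} is the
$\rho$-shifted action
\begin{equation}\label{e:cross}
(\chi w)(\tau)=\chi(w\tau w^{-1})\cdot
\sgn\prod_{\beta>0,\ w\beta<0}\beta(\tau),\qquad \tau\in T(\RR).
\end{equation}
Up to conjugacy, the Levi subgroups in the definition of niceness correspond to
the $\sigma$-fixed simple roots. Hence $G_\RR$ is nice if and only if
\emph{every $\sigma$-fixed simple root takes a negative value on $T(\RR)$}.

By the logarithm we identify $\cR$ with the formal functions on
$\mathbb X^*(T)\otimes\kk$, so that coroots are linear elements of $\cR$. Then
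$\cS$ is the ring of formal functions on the $\sigma$-fixed subspace. Let
$\FF$ be its fraction field. The fixed subspace contains the regular vector
$\rho$, and it contains $y\rho$ only for $y\in W^\sigma$. So no coroot vanishes
in $\cS$; the homomorphisms $\cR\xrightarrow{y^{-1}}\cR\to\FF$, $y\in W$, are
distinct; and they factor through $\cS$ exactly for $y\in W^\sigma$. As $\cR$ is
free of rank $|W|$ over $\cR^W$, the map $a\otimes b\mapsto(y^{-1}(a)b)_y$ gives
\begin{equation}\label{e:generic}
\cR\otimes_{\cR^W}\FF\cong\prod_{y\in W}\FF,\qquad
\cS\otimes_{\cR^W}\FF\cong\prod_{y\in W^\sigma}\FF .
\end{equation}

\subsection{Real orbits}\label{ss:orbits}
Let $X=G/B$ with base point $x$, let $\cD=D^b_{G(\RR)}(X)$, and put $r=\dim T$.
Denote the $G(\RR)$-orbits by $i_\lambda\colon O_\lambda\to X$. The closed one is
$O_0=X(\RR)$. A Borel subgroup in $O_\lambda$ contains a $\sigma$-stable maximal
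torus. This torus determines whether each simple root $\alpha_s$ is real,
complex or imaginary on $O_\lambda$. Let $n_\lambda$ be its split rank, and let
$d_\lambda=\dim_\RR O_\lambda$. Note that $d_0=\dim_\CC X$.

Let $K$ be the complexification of a maximal compact subgroup
$K_\RR\subset G(\RR)$. The Matsuki correspondence \cite{MUV} is an
order-reversing bijection $O_\lambda\leftrightarrow O^K_\lambda$ with the
$K$-orbits. Dual orbits meet transversally in one $K_\RR$-orbit, which is a
deformation retract of both. If $c_\lambda$ is the complex codimension of
$O_\lambda^K$, this intersection has dimension
$d_\lambda-2c_\lambda=\dim K_\RR-(r-n_\lambda)$. Therefore
\[
c_\lambda=\tfrac12(d_\lambda-n_\lambda)-\tfrac12(d_0-n_0),
\qquad\text{and}\qquad
p_\lambda:=c_\lambda+n_\lambda-n_0
=\tfrac12(d_\lambda+n_\lambda)-\tfrac12(d_0+n_0).
\]
The function $p$ is the perversity of \cite{IY} minus a constant.

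Let $\pi_s\colon X\to X_s$ be the $\mathbb P^1$-fibration for a simple reflection
$s$. The preimage $Y$ of an orbit in $X_s$ has one of three standard forms
(compare \cite[Lemma 5.1]{V1}).
\begin{enumerate}
\item[(a)] $Y$ is one orbit, on which $\alpha_s$ is compact imaginary.
\item[(b)] $\alpha_s$ is complex. The closed orbit $O_\mu$ of $Y$ meets each fiber
in a point, and $\sigma\alpha_s>0$ there. Its complement is one orbit
$O_\lambda$, and $n_\lambda=n_\mu$.
\item[(c)] The closed orbit $O_\mu$ of $Y$ meets each fiber in a circle, and
$\alpha_s$ is real there. The complementary discs form one or two orbits
$O_\lambda$, on which $\alpha_s$ is imaginary and $n_\lambda=n_\mu-1$.
\end{enumerate}
In (b) and (c) we have $c_\lambda=c_\mu+1$, and we call $s$ a \emph{descent} of
$\lambda$.

Every $\lambda\ne0$ has a descent. Indeed, if there is none, each simple root is
compact imaginary or satisfies $\sigma\alpha>0$. The compact simple roots then
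define a real parabolic subgroup whose Levi factor has compact derived group.
That Levi factor is quasi-split, hence a torus, so the Borel subgroup is real.

The letter $\gamma$ will index the irreducible equivariant local systems
$\kk_\gamma$ on the orbits $O_\lambda$. They have rank one, and every equivariant
local system on an orbit is a direct sum of them. Those on $O_0$ are the
$\kk_\chi$, $\chi\in\LS$. We use the normalizations
\[
\Delta_\gamma=i_{\lambda!}\kk_\gamma[c_\lambda],\qquad
\nabla_\gamma=i_{\lambda*}\kk_\gamma[p_\lambda].
\]
Since $c_\lambda+p_\lambda=d_\lambda-d_0$, the shifted Verdier duality
$\mathbb D[-d_0]$ exchanges these two families.

\subsection{The completed monodromic category}
Write $T=T^{>0}\times T^c$ with $T^c$ compact, let $U$ be the unipotent radical
of $B$, and let $\pi\colon\wt X=(G/U)/T^{>0}\to X$. Tildes denote preimages in
$\wt X$. The category $\cM$ is the completion, in the sense of
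\cite[Appendix A]{BY} and \cite{BR}, of the subcategory of
$D^b_{G(\RR)}(\wt X)$ generated by $\pi^*\cD$. We use the general formalism of
those references. The category $\cM$ is triangulated, is $\cR$-linear by
monodromy, and is glued from the categories $\cM_\lambda$ of the strata
$\wt O_\lambda$. The functor $\pi^*\colon\cD\to\cM$ has a conservative left
adjoint $\pi_\dagger=\pi_![r]$ and a right adjoint $\pi_\dagger[-r]$. Both
$\pi^*$ and $\pi_\dagger$ commute with the gluing functors.

The stabilizer of a point of $O_\lambda$ maps with contractible kernel onto a
closed subgroup $T^c_\lambda\subset T^c$ of codimension $n_\lambda$. So
equivariant sheaves on $\wt O_\lambda$ are sheaves on the torus
$T^c/T^c_\lambda$, and \cite[Corollary A.4.7]{BY} gives
\[
\cM_\lambda\cong\bigoplus_{\gamma\text{ on }O_\lambda}D^b(\rmod\cR_\lambda).
\]
Here $\cR_\lambda$ is the quotient of $\cR$ by the cocharacters of $T^c_\lambda$.
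It is regular of dimension $n_\lambda$, and $\cR_0=\cS$. If $\alpha_s$ is
imaginary on $O_\lambda$, then $\alpha_s^\vee=0$ in $\cR_\lambda$. In the summand
$\gamma$, the residue field corresponds to $\pi^*\kk_\gamma$, and $\cR_\lambda$
corresponds to the \emph{free-monodromic local system} $\cL_\gamma$. Put
$\tD_\gamma=\wt i_{\lambda!}\cL_\gamma[p_\lambda]$. For $\chi\in\LS$ we write
$\cL_\chi$ for $\tD_\chi$.

By gluing, Hom spaces in $\cM$ are finite $\cR$-modules and $\cM$ has a bounded
$t$-structure. Hence $\cM$ is idempotent complete \cite{LC} and Krull--Schmidt.

An object $\cT$ is \emph{tilting} if, for every $\lambda$, both
$\wt i_\lambda^*\cT$ and $\wt i_\lambda^!\cT$ are direct sums of objects
$\cL_\gamma[p_\lambda]$. If $\cT,\cT'$ are tilting, each
$\Hom^\bullet(\wt i_\lambda^*\cT,\wt i_\lambda^!\cT')$ lies in degree $0$.
Consequently $\Hom^\bullet(\cT,\cT')$ lies in degree $0$, and a morphism between
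the restrictions of $\cT$ and $\cT'$ to an open union of strata extends to
$\wt X$.

A complex $N\in D^b(\rmod\cR_\lambda)$ is a free module in degree $0$ if and only
if $\Ext^\bullet(N,\kk)$ lies in degree $0$, and also if and only if
$\Ext^\bullet(\kk,N)$ lies in degree $n_\lambda$. So $\cT$ is tilting if and only
if, for all $\gamma$,
\begin{equation}\label{e:crit}
\Hom^j(\cT,\pi^*\nabla_\gamma)=0\ \ (j\ne0),\qquad
\Hom^j(\pi^*\Delta_\gamma,\cT)=0\ \ (j\ne n_0).
\end{equation}
By adjunction, these conditions depend only on $\pi_\dagger\cT$.

The next lemma transfers calculations from $\cD$ to $\cM$.

\begin{Lem}\label{l:nak}
Let $\Psi$ be a covariant cohomological functor on $D^b(\rmod\cR_\lambda)$ such
that each $\Psi^j(\cR_\lambda)$ is a finite $\cR_\lambda$-module. If
$\Psi^\bullet(\kk)$ lies in degree $0$, then so does $\Psi^\bullet(\cR_\lambda)$,
and $\Psi^0(\cR_\lambda)$ is free of rank $\dim\Psi^0(\kk)$.
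\end{Lem}
\begin{proof}
Let $u_1,\dots,u_n$ be regular parameters and
$A_i=\cR_\lambda/(u_1,\dots,u_i)$. Suppose $\Psi^\bullet(A_i)$ lies in degree $0$.
Since $\Psi^j(A_{i-1})/u_i$ embeds in $\Psi^j(A_i)$, Nakayama's lemma gives the
same for $A_{i-1}$. Then $u_i$ is injective on $\Psi^0(A_{i-1})$ with cokernel
$\Psi^0(A_i)$. By descending induction, $u_1,\dots,u_n$ is a regular sequence on
$\Psi^0(\cR_\lambda)$ with quotient $\Psi^0(\kk)$.
\end{proof}

\subsection{The Hecke category}\label{ss:hecke}
Relative position is normalized by $\pos(gx,gwx)=w$. Let
$\Delta_w,\nabla_w,\IC_w\in D^b_G(X\times X)$ be the usual extensions of
$\kk[\ell(w)]$ from the orbit $w$. They act on $\cD$ by convolution on the right.
For $M\in\cD$ and $z\in X$ we have
\begin{equation}\label{e:stalk}
(M\star\Delta_w)_z=R\Gamma_c(\{y:\pos(y,z)=w\},M)[\ell(w)],
\end{equation}
and there is a distinguished triangle
\begin{equation}\label{e:tri}
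M\to M\star\Delta_s\to\pi_s^*\pi_{s*}M[1]\to .
\end{equation}

The completed category $\cH$ of $G$-equivariant monodromic sheaves on
$\wt X\times\wt X$ acts on $\cM$ in the same way. On $\cF\star\cK$, the monodromy
of $\cF$ agrees with the left monodromy of $\cK$, and the $\cR$-linear structure
is the right monodromy of $\cK$. Applying $\pi_\dagger$ to the second factor of
$\wt X\times \wt X$, we have $\pi_\dagger(\cF\star\cK)=\cF\star\pi_\dagger\cK$.
For a kernel $N$ pulled back from $X\times X$, the projection formula gives
$\cF\star N=\pi_\dagger\cF\star N$. We quote the following facts about complex
groups from \cite[\S\S5--7, 9, 11]{BR} and \cite[\S4, Appendix C]{BY}.
\begin{enumerate}
\item[(H1)] The standard and costandard objects $\tD_w,\tN_w\in\cH$ are perverse,
and $\pi_\dagger$ sends them to $\Delta_w,\nabla_w$. On them, left monodromy by
$a$ is right monodromy by $w^{-1}(a)$. The unit is $\delta=\tD_e$, the inverse of
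$\tD_w$ is $\tN_{w^{-1}}$, and $\tD_v\star\tD_w\cong\tD_{vw}$ when lengths add.
The cone of $\tD_s\to\tN_s$ is killed by $\alpha_s^\vee$.
\item[(H2)] The indecomposable tilting object $\cT_w$ contains $\tD_w$, with
quotient filtered by objects $\tD_v$, $v<w$. There is an exact sequence
$0\to\delta\to\cT_s\to\tN_s\to0$.
\item[(H3)] $\Xi=\cT_{w_0}$ is the projective cover of the simple perverse object
attached to $\IC_e$, and monodromy gives
$\End(\Xi)=\cC:=\cR\otimes_{\cR^W}\cR$. The exact functor $\VV=\Hom(\Xi,-)$ sends
$\tD_w$ and $\tN_w$ to the bimodule $\cR_w$ that is free of rank one on each side
and satisfies $am=m\,w^{-1}(a)$.
\item[(H4)] $\VV$ is a monoidal equivalence $\Tilt(\cH)\cong\SBim$. In particular,
every object of $\Tilt(\cH)$ has a dual.
\end{enumerate}
By (H1) and adjunction, $\pi_\dagger$ and $\pi^*$ intertwine $\star\tD_w$ with
$\star\Delta_w$, and $\star\tN_w$ with $\star\nabla_w$.

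Finally, $\nabla_w$ has head $\IC_e$ and no other composition factor $\IC_e$
\cite[\S2.1]{BBM}. With (H3) and Nakayama's lemma this gives an epimorphism
$k_w\colon\Xi\to\tN_w$, which generates $\VV(\tN_w)$. By projectivity, every
object of $\Tilt(\cH)$ is a quotient of some $\Xi^{\oplus n}$.

\section{Tilting sheaves and the Hecke action}\label{s:tilt}

In this section we describe all tilting sheaves in terms of the closed orbit.

\begin{Lem}\label{l:descent}
Let $\gamma$ lie on $O_\lambda$ and let $s$ be a descent of $\lambda$. There is a
distinguished triangle
\[
\Delta'\to\Delta''\to\pi_s^*\pi_{s*}\Delta_\gamma[2]\to
\]
in which $\Delta'$ is a nonzero direct sum of objects $\Delta_{\gamma'}$ on an
orbit $O_\mu$ with $c_\mu=c_\lambda-1$, and $\Delta''$ is a direct sum of such
objects on orbits with $c=c_\lambda$, one of which is $\Delta_\gamma$.
\end{Lem}
\begin{proof}
Let $O_\mu\subset Y$ be as in \S\ref{ss:orbits}. The fibers of
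$\pi_s|_{O_\lambda}$ consist of one or two open $2$-cells. So
$\pi_s^!\pi_{s!}i_{\lambda!}\kk_\gamma$ is the extension by zero of a nonzero
equivariant local system $E$ on $Y$. The unit of adjunction embeds $\kk_\gamma$ in
$E|_{O_\lambda}$, necessarily as a summand. Now take the triangle of
$E[c_\lambda]$ for the closed subset $O_\mu\subset Y$, and extend it by zero.
\end{proof}

Induction on $c_\lambda$ and Verdier duality give the following.

\begin{Cor}\label{c:null}
Let $\Phi$ be a covariant or contravariant cohomological functor on $\cD$ that
vanishes on the image of every $\pi_s^*$. If $\Phi(\kk_\chi)=0$ for all
$\chi\in\LS$, then $\Phi(\Delta_\gamma)=\Phi(\nabla_\gamma)=0$ for all $\gamma$.
\end{Cor}

\begin{Prop}\label{p:tilt}
For $\chi\in\LS$ and $\cK\in\Tilt(\cH)$, the object $\cL_\chi\star\cK$ is tilting.
\end{Prop}
\begin{proof}
Let $\Gamma\colon\cD\to D^b_K(X)$ be the Matsuki functor: restrict equivariance to
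$K_\RR$, then apply the right adjoint of restriction from $K$. By
\cite[\S\S5--6]{MUV}, it sends $i_{\lambda!}\kk_\gamma$ to
$j_{\lambda*}E[-2c_\lambda]$, where $j_\lambda$ is the inclusion of $O^K_\lambda$
and $E$ is a rank one local system. (The shift reflects transversality:
$j_\lambda^!=j_\lambda^*[-2c_\lambda]$ on objects of $\cD$.) It follows that the
restriction of $\Gamma M$ to the open $K$-orbit has cohomology in the same degrees
as $i_0^*M$. Also, $j_\lambda$ is affine \cite[Proposition 4.1]{HMSW}, so
$\Gamma\Delta_\gamma[d_0]$ is perverse.

The equivalences $\star\Delta_w$ and $\star\nabla_w$ commute with restriction of
equivariance, hence with its adjoint, hence with $\Gamma$. On $D^b_K(X)$ they are
respectively left and right $t$-exact, by Artin vanishing. This proves the first
line below, and the second is its Verdier dual. Degrees refer to ordinary
cohomology sheaves.
\begin{align*}
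i_0^*(\Delta_\gamma\star\Delta_w)&\in D^{\ge0},&
i_0^*(\Delta_\gamma\star\nabla_w)&\in D^{\le0},\\
i_0^!(\nabla_\gamma\star\nabla_w)&\in D^{\le0},&
i_0^!(\nabla_\gamma\star\Delta_w)&\in D^{\ge0}.
\end{align*}
Since $\Ext^\bullet_\cS(\kk,\cS)$ lies in degree $n_0$, the first line shows that
\[
\Hom^\bullet(\pi^*\Delta_\gamma,\cL_\chi\star\tN_w)=
\Hom^\bullet(\pi^*(\Delta_\gamma\star\Delta_{w^{-1}}),\cL_\chi)
\]
lies in degrees $\le n_0$, and that
$\Hom^\bullet(\pi^*\Delta_\gamma,\cL_\chi\star\tD_w)$ lies in degrees $\ge n_0$.
Likewise, by the second line, $\Hom^\bullet(\cL_\chi\star\tD_w,\pi^*\nabla_\gamma)$
lies in degrees $\le0$ and $\Hom^\bullet(\cL_\chi\star\tN_w,\pi^*\nabla_\gamma)$
lies in degrees $\ge0$. As $\cK$ has both a $\tD$-flag and a $\tN$-flag,
$\cL_\chi\star\cK$ satisfies \eqref{e:crit}.
\end{proof}

\begin{Prop}\label{p:gen}
The tilting objects of $\cM$ are the summands of finite direct sums of objects
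$\cL_\chi\star\cK$ with $\cK\in\Tilt(\cH)$. They are stable under $\Tilt(\cH)$ and
generate $\cM$ as a thick subcategory.
\end{Prop}
\begin{proof}
Put $\cP_0=\bigoplus_\chi\cL_\chi$ and $\cP_{n+1}=\bigoplus_s\cP_n\star\cT_s$. These
objects are tilting by Proposition \ref{p:tilt}. By \S\ref{ss:orbits}, $\cP_n$ is
supported on the closed union of the strata with $c_\lambda\le n$.

We claim that $\Hom^\bullet(\pi^*\Delta_\gamma,\cP_n)\ne0$ for every $\gamma$ with
$c_\lambda=n$. This is clear for $n=0$. Assume it for $n$, let $c_\lambda=n+1$, and
choose a descent $s$. The functor $\Hom^\bullet(\pi^*(-),\cP_n)$ vanishes on
$\Delta''$ but not on $\Delta'$. So it does not vanish on
$\pi_s^*\pi_{s*}\Delta_\gamma$, nor, by \eqref{e:tri}, on
$\Delta_\gamma\star\Delta_s$. By (H2) and (H1),
\[
\Hom^\bullet(\pi^*\Delta_\gamma,\cP_n\star\cT_s)
=\Hom^\bullet(\pi^*\Delta_\gamma,\cP_n\star\tN_s)
=\Hom^\bullet(\pi^*(\Delta_\gamma\star\Delta_s),\cP_n)\ne0 .
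\]
This proves the claim. Thus, on each stratum with $c_\lambda=n$, the sheaf $\cP_n$
has every $\cL_\gamma[p_\lambda]$ as a summand. By induction on $n$, the $\cP_n$
generate $\cM$.

Let $\cT$ be an indecomposable tilting object, and let $n$ be the largest value of
$c_\lambda$ on its support. Over the open set $\{c_\lambda\ge n\}$, it is a summand
of some $\cP_n^{\oplus m}$. Extend the inclusion and the projection to $\wt X$. The
composite $\cT\to\cP_n^{\oplus m}\to\cT$ is the identity on this open set, so it is
a unit of the local ring $\End(\cT)$. Hence $\cT$ is a summand of
$\cP_n^{\oplus m}$.
\end{proof}

\section{The real Soergel functor}\label{s:V}

In this section we show that $\VV_\RR$ is corepresented by a tilting comodule over
$\Xi$, and deduce that it respects the Hecke action.

\subsection{Definition}
Fix a covector $\xi$ at $x$, conormal to $O_0$, whose image under the moment map is
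regular nilpotent. Fix also a point of $\pi^{-1}(x)$. For $\cF\in\cM$, restrict the
microlocalization of $\cF$ along $\wt O_0$ to the torus $\pi^{-1}(x)\times\{\xi\}$.
The result is $\VV_\RR(\cF)\in D^b(\rmod\cR)$. We need only three properties.
\begin{enumerate}
\item[(V1)] $\VV_\RR$ is triangulated and $\cR$-linear.
\item[(V2)] $\VV_\RR(\cL_\chi)\cong\cS$.
\item[(V3)] $\VV_\RR\circ\pi^*\pi_s^*=0$ for every $s$.
\end{enumerate}
The second holds because $\VV_\RR$ is the stalk functor on sheaves supported on
$\wt O_0$. The third holds because a regular $\xi$ does not vanish on the tangent
space to the fiber of $\pi_s$, so it lies outside the singular support of any
pullback \cite[\S5.4]{KS}.

\begin{Prop}\label{p:corep}
There is a tilting object $\cQ$ with $H^\bullet\VV_\RR\cong\Hom^\bullet(\cQ,-)$ on
$\cM$. The object $\bQ=\pi_\dagger\cQ$ satisfies $\pi_{s*}\bQ=0$ and
$\bQ\star\Delta_w\cong\bQ$ for all $s$ and $w$.
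\end{Prop}
\begin{proof}
By Corollary \ref{c:null}, $\VV_\RR(\pi^*\nabla_\gamma)$ lies in degree $0$. By Lemma
\ref{l:nak}, $\VV_\RR(\wt i_{\lambda*}\cL_\gamma[p_\lambda])$ is a free
$\cR_\lambda$-module in degree $0$, say of rank $m_\gamma$. Put
$A=\bigoplus_\gamma\cL_\gamma[p_\lambda]^{\oplus m_\gamma}\in\cM_\lambda$. A choice of
bases gives $u\in H^0\VV_\RR(\wt i_{\lambda*}A)$. The pair $(A,u)$ corepresents
$H^0\VV_\RR\circ\wt i_{\lambda*}$, as one checks on the generators $\cL_\gamma[j]$.

We now add one stratum at a time. Let $Z$ and $Z\sqcup\wt O_\lambda$ be closed unions
of strata, and suppose $(\cQ_Z,v)$ corepresents $H^0\VV_\RR$ on the objects supported
on $Z$. Let $g\colon\wt i_{\lambda*}A\to N$ be the map to the $*$-restriction to $Z$.
There is $f\colon\cQ_Z\to N$ with $f(v)=g(u)$. Complete to a triangle
\[
\cQ'\to\cQ_Z\oplus\wt i_{\lambda*}A\xrightarrow{(f,-g)}N\to
\]
and lift $(v,u)$ to $v'\in H^0\VV_\RR(\cQ')$. The map $\cQ'\to\cQ_Z$ is an isomorphism
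on $Z$, and $\cQ'\to\wt i_{\lambda*}A$ is an isomorphism on $\wt O_\lambda$. So
$(\cQ',v')$ corepresents $H^0\VV_\RR$ on objects supported on $Z$ and on
$\wt i_{\lambda*}\cM_\lambda$, hence on all objects supported on
$Z\sqcup\wt O_\lambda$. This constructs $\cQ$. It satisfies the first half of
\eqref{e:crit}.

By (V3) and adjunction, $\pi_{s*}\bQ=0$. By \eqref{e:tri},
$\bQ\star\Delta_w\cong\bQ$. Moreover, $\Hom^\bullet(\pi^*(-),\cQ)$ vanishes on the
image of $\pi_s^*$. By Corollary \ref{c:null}, the second half of \eqref{e:crit} will
follow once $\wt i_0^!\cQ$ is known to be free in degree $0$.

The cell of Borel subgroups opposite to $w_0x\in O_0$ is contracted to $x$ by
$2\rho^\vee(\RR_{>0})\subset G(\RR)$. So the costalk of $\bQ$ at $x$ is its compactly
supported cohomology on this cell \cite[Proposition 3.7.5]{KS}. By \eqref{e:stalk} and
$\ell(w_0)=d_0$, this says
\[
(i_0^!\bQ)_x\cong(\bQ\star\Delta_{w_0})_{w_0x}\cong\bQ_{w_0x}\cong(i_0^*\bQ)_x .
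\]
For $N\in\cM_0$, the stalk of $\pi_\dagger N$ is $\kk\otimes^L_\cR N$, which is
$\kk\otimes^L_\cS N$ tensored with a fixed exterior algebra. Hence
$\kk\otimes_\cS^L\wt i_0^!\cQ$ and $\kk\otimes_\cS^L\wt i_0^*\cQ$ have the same
Poincar\'e polynomial. The second lies in degree $0$, so the first does too.
\end{proof}

\subsection{The coaction}
By (H4), $\Xi$ is a coalgebra. Its coproduct $\mu\colon\Xi\to\Xi\star\Xi$ and counit
$\epsilon\colon\Xi\to\delta$ correspond to the maps
$a\otimes b\mapsto a\otimes1\otimes b$ and $a\otimes b\mapsto ab$ on $\cC$. In these
terms the monoidal structure of $\VV$ is $k\otimes k'\mapsto(k\star k')\circ\mu$.

\begin{Lem}\label{l:comod}
The object $\cQ$ admits a coassociative and counital coaction
$\varrho\colon\cQ\to\cQ\star\Xi$.
\end{Lem}
\begin{proof}
Put $\cP=\cQ\star\Xi$, a comodule via $\id\star\mu$. Each $\cQ\star\tD_w$ is tilting,
since it has the same image under $\pi_\dagger$ as $\cQ$. The fiber of
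$\id\star\epsilon\colon\cP\to\cQ$ is an iterated extension of such objects, so this map
splits. By Krull--Schmidt, it suffices to write $\cP$ as a direct sum of comodules that
are indecomposable in $\cM$.

Let $A_0\subset A=\End(\cP)$ be the $\cR^W$-algebra of comodule endomorphisms. We claim
that $A=A_0\cR$. Choose a basis $r_i$ of $\cR$ over $\cR^W$, with dual basis $r_i^*$.
Let $q_i\colon\Xi\star\Xi\to\Xi$ correspond to
$a\otimes b\otimes c\mapsto a\,r_i^*(b)\otimes c$. These are maps of right comodules,
and $\sum q_ir_i=\id\star\epsilon$. For $g\in A$, the composite
\[
g_i=(\id_\cQ\star q_i)\circ(g\star\id_\Xi)\circ(\id_\cQ\star\mu)
\]
of three comodule maps lies in $A_0$, and $\sum g_ir_i=g$. This proves the claim.

The algebra $A_0$ is finite over the complete local ring $\cR^W$. So $1$ is a sum of
orthogonal idempotents $e\in A_0$ with $eA_0e$ local. By the claim, $eAe$ modulo the
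maximal ideal of $\cR$ is a quotient of $eA_0e$. Hence $eAe$ is local, and the comodule
$e\cP$ is indecomposable in $\cM$.
\end{proof}

\begin{Prop}\label{p:module}
Let $\cF\in\cM$, and let $\cK\in\cH$ have a $\tD$-flag or a $\tN$-flag. Then the natural
map
\[
\Hom^\bullet(\cQ,\cF)\otimes_\cR\VV(\cK)\to\Hom^\bullet(\cQ,\cF\star\cK),\qquad
f\otimes k\mapsto(f\star k)\circ\varrho,
\]
is an isomorphism. These maps make $\VV_\RR\colon\Tilt(\cM)\to\rmod\cR$ a functor of
module categories over $\Tilt(\cH)\cong\SBim$.
\end{Prop}
\begin{proof}
The associativity and unit axioms are the comodule axioms for $\varrho$.

For $\cK=\tN_w$, since $\star\tN_w$ is an equivalence, it is enough to show that
$(\id\star k_w)\circ\varrho\colon\cQ\to\cQ\star\tN_w$ is an isomorphism. We check this
after applying $\pi_\dagger$. For $y\ne e$, the kernel $\IC_y$ is pulled back from some
$X_s\times X$, so $\bQ\star\IC_y=0$. Thus $\nabla_w\to\IC_e$ induces an isomorphism
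$\bQ\star\nabla_w\to\bQ$. The composite $\pi_\dagger\Xi\to\nabla_w\to\IC_e$ is nonzero,
so by (H3) it is a nonzero multiple of $\pi_\dagger\epsilon$. By the counit axiom,
$\bQ\to\bQ\star\nabla_w\to\bQ$ is a nonzero scalar. Hence its first arrow is an
isomorphism.

Consider an exact sequence $0\to\cK'\to\cK\to\cK''\to0$ of objects with flags. Its image
under $\VV$ splits as a sequence of left $\cR$-modules. If the assertion holds for
$\cK''$, then $\Hom^\bullet(\cQ,\cF\star\cK)\to\Hom^\bullet(\cQ,\cF\star\cK'')$ is onto,
so the assertions for $\cK'$ and for $\cK$ are equivalent. This gives the assertion for
$\tN$-flags, in particular for $\cT_w$. By (H2) and induction on $w$ it then holds for
$\tD_w$, and so for $\tD$-flags.
\end{proof}

\section{Intertwining morphisms}\label{s:int}

In this section we construct morphisms $\cL_\chi\star\tD_w\to\cL_{\chi w}$ and find
elements of $\cR$ that kill their cones.

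\begin{Lem}\label{l:lift}
Let $\gamma$ lie on $O_\lambda$. Put $N=i_\mu^*(i_{\lambda!}\kk_\gamma\star\Delta_w)$ and
$\wt N=\wt i_\mu^*(\wt i_{\lambda!}\cL_\gamma\star\tD_w)$. If $N=0$, then $\wt N=0$. If
$N\cong\kk_{\gamma'}[m]$ and $n_\mu=n_\lambda$, then $\wt N\cong\cL_{\gamma'}[m]$.
\end{Lem}
\begin{proof}
The functor $\wt i_\mu^*(\wt i_{\lambda!}(-)\star\tD_w)$ is $\cR$-linear up to the twist
by $w$, and it sends $\pi^*\kk_\gamma$ to $\pi^*N$. Apply Lemma \ref{l:nak} to the
cohomology of each of its components. In the second case we obtain a cyclic
$\cR_\mu$-module of dimension $n_\lambda=n_\mu$, which must be free.
\end{proof}

\begin{Lem}\label{l:bruhat}
The restriction $\wt i_0^*(\cL_\chi\star\tD_w)$ is $\cL_{\chi w}$ if $w\in W^\sigma$, and
is zero otherwise.
\end{Lem}
\begin{proof}
By \eqref{e:stalk}, we must integrate $\kk_\chi[\ell(w)]$ over the real points of the
cell $Bw^{-1}x$. Since $\sigma$ permutes the cells, there are no real points unless
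$w\in W^\sigma$. In that case they form a real vector space of dimension $\ell(w)$,
centered at $w^{-1}x$. The torus $T(\RR)$ acts on its complexification with the weights
$\beta>0$ such that $w\beta<0$, and on the stalk of $\kk_\chi$ at the center by
$\tau\mapsto\chi(w\tau w^{-1})$. So the integral is a line in degree $0$ with character
\eqref{e:cross}. Now apply Lemma \ref{l:lift}.
\end{proof}

\begin{Lem}\label{l:step}
Let $v\in W$, let $\gamma$ lie on the orbit of $vx$, and let $s$ be simple. There are
$\gamma'$ on the orbit of $vsx$ and a morphism $\tD_\gamma\star\tD_s\to\tD_{\gamma'}$
whose cone is killed by $\alpha_s^\vee$. It is an isomorphism if, on the orbit of $vx$,
either
\begin{enumerate}
\item[(i)] $\alpha_s$ is complex and $\sigma\alpha_s>0$, or
\item[(ii)] $\alpha_s$ is real and $\kk_\gamma$ has nontrivial monodromy on the circles
of \S\ref{ss:orbits}\textup{(c)}.
\end{enumerate}
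\end{Lem}
\begin{proof}
The Borel subgroup $vx$ contains $T$, which has no imaginary roots. So $\alpha_s$ is
complex or real. We compute with \eqref{e:stalk} and Lemma \ref{l:lift}.

In case (i) the orbit meets a fiber of $\pi_s$ in a point. The convolution vanishes at
that point and has rank one on its complement, which gives
$\tD_\gamma\star\tD_s\cong\tD_{\gamma'}$. Here $\gamma\mapsto\gamma'$ is a bijection,
since both orbits fiber over the same orbit of $X_s$ with contractible fibers.

If $\alpha_s$ is complex and $\sigma\alpha_s<0$, we therefore have
$\tD_\gamma\cong\tD_{\gamma'}\star\tD_s$ for some $\gamma'$. Take the morphism
$\tD_\gamma\star\tD_s\to\tD_\gamma\star\tN_s\cong\tD_{\gamma'}$ and use (H1).

If $\alpha_s$ is real, then $vx$ and $vsx$ lie on the same circle in an orbit $O_\mu$. A
circle minus a point is a line, so $\tD_\gamma\star\tD_s$ restricts on $\wt O_\mu$ to some
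$\cL_{\gamma'}[p_\mu]$. This gives the morphism. Its fiber is extended by zero from the
orbits formed by the discs, where $\alpha_s$ is imaginary and so $\alpha_s^\vee$ acts by
zero. In case (ii) this fiber vanishes, because $H^\bullet(S^1,\kk_\gamma)=0$.
\end{proof}

\subsection{Two products}
For a reflection $t$ of $W^\sigma$, let $h_t\in\cS$ be a linear equation of its fixed
hyperplane. For $w\in W^\sigma$ and $\chi\in\LS$, put
\[
e_w=\prod_{\beta>0,\ w\beta<0}\beta^\vee\in\cR,\qquad
h_{\chi,w}=\prod_{t:\ \ell(wt)<\ell(w),\ \chi wt=\chi w}h_t\in\cS .
\]
The image of $e_w$ in $\cS$ is nonzero. Equalities between such products are understood
up to $\kk^\times$.

\begin{Prop}\label{p:int}
For $w\in W^\sigma$ there is a morphism
$f_{\chi,w}\colon\cL_\chi\star\tD_w\to\cL_{\chi w}$ whose cone is killed by $e_w$. If
$G_\RR$ is nice, the cone is killed by an element of $\cR$ whose image in $\cS$ is
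$e_w/h_{\chi,w}$.
\end{Prop}
\begin{proof}
If the cones of two composable morphisms are killed by $a$ and $b$, the cone of the
composite is killed by $ab$. Also, if $a$ kills $\cF$, then $y^{-1}(a)$ kills
$\cF\star\tD_y$. Suppose $w=vt$ with $t$ simple in $W^\sigma$ and
$\ell(w)=\ell(v)+\ell(t)$. Then
\[
e_w=t(e_v)\,e_t,\qquad h_{\chi,w}=t(h_{\chi,v})\,h_{\chi v,t},
\]
so we may take $f_{\chi,w}=f_{\chi v,t}\circ(f_{\chi,v}\star\id_{\tD_t})$. This reduces us
to $w=t$.

Apply Lemma \ref{l:step} along a reduced word $t=s_1\cdots s_l$. We get a morphism from
$\cL_\chi\star\tD_t$ to some $\cL_{\chi'}$, whose cone is killed by
$\prod_is_l\cdots s_{i+1}(\alpha^\vee_{s_i})=e_t$. The morphism is nonzero, because $e_t$
does not kill $\cL_{\chi'}$. So $\chi'=\chi t$ by Lemma \ref{l:bruhat}. If
$\chi t\ne\chi$, then $h_{\chi,t}=1$ and we are done.

Suppose $\chi t=\chi$ and $G_\RR$ is nice. Then $h_{\chi,t}=h_t$. Each factor of $e_t$ has
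image $h_t$ in $\cS$, since $\alpha_{s_1}^\vee$ and $\sigma\alpha_{s_1}^\vee$ have the same
image. So it suffices to show that the first of the $l$ steps is an isomorphism. If
$\sigma s_1\ne s_1$, this is case (i). Otherwise $t=s_1$ has a real root $\alpha$, and
\eqref{e:cross} reads
\[
(\chi t)(\tau)=\chi(\tau)\,\chi\big(\alpha^\vee(\alpha(\tau))\big)^{-1}\sgn\alpha(\tau).
\]
By niceness we can take $\alpha(\tau)<0$, which gives $\chi(\alpha^\vee(-1))=-1$. This
number is the monodromy of $\kk_\chi$ on the circle $\mathrm{SO}_2(\RR)/\{\pm1\}$. So we
are in case (ii).
\end{proof}

\section{The structure theorem}\label{s:str}

In this section we show that the morphisms $f_{\chi,w}$ account for all $\cB$-linear
maps, and we prove Theorem \ref{t:main}.

\subsection{The filtration}
Let $\cS_\chi$ be the $\cB$-module $\cS$ on which $b\in\cB_0$ acts by $b_\chi$. Fix
$\chi,\chi'\in\LS$, and call $w\in W$ \emph{relevant} if $w\in W^\sigma$ and
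$\chi w=\chi'$. For $\cK\in\cH$ with a $\tD$-flag, put
\[
H(\cK)=\Hom(\cL_\chi\star\cK,\cL_{\chi'}),\qquad
H'(\cK)=\Hom_\cB(\cS_\chi\otimes_\cR\VV(\cK),\cS_{\chi'}).
\]
Enumerate $W=\{w_1,w_2,\dots\}$ by nondecreasing length. For $\cK\in\Tilt(\cH)$, let
$\cK_j$ be its $*$-restriction to the closed union of the first $j$ strata. With $w=w_j$,
there is an exact sequence
\begin{equation}\label{e:filt}
0\to\tD_w^{\oplus m}\to\cK_j\to\cK_{j-1}\to0 .
\end{equation}

\begin{Lem}\label{l:lead}
Let $\phi\in H'(\cK_j)$. The restriction of $\phi$ to
$\cS_\chi\otimes_\cR\VV(\tD_w^{\oplus m})$ is zero unless $w$ is relevant. If $w$ is
relevant, it takes values in $(e_w/h_{\chi,w})\cS$.
\end{Lem}
\begin{proof}
Choose an epimorphism $\Xi^{\oplus n}\to\cK$. Restriction to the stratum $w$ is right
$t$-exact, so the induced map on the first terms of \eqref{e:filt} is onto. We may
therefore assume $\cK=\Xi$. Then $\VV(\Xi_j)$ is a quotient of $\cC$, filtered by the
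$\cR_y$ with $y\in\{w_1,\dots,w_j\}$, each of which occurs. An element $f\in\cC$ acts on
$\cR_y$ as right multiplication by $f_y\in\cR$, where $(a\otimes b)_y=y^{-1}(a)b$.

By \eqref{e:generic}, there are unique $a_y\in\FF$ such that
\[
\phi(1\otimes f)=\sum_{y\in W^\sigma}a_yf_y\qquad(f\in\cC),
\]
and $a_y=0$ unless $y\in\{w_1,\dots,w_j\}$. Linearity over $\cB_0$ says that
$a_y(b_{\chi y}-b_{\chi'})=0$ for all $b\in\cB_0$. The coordinates $b\mapsto b_\psi$ on
$\cB_0$ are pairwise distinct. This is clear for $\psi$ in different orbits. Within an
orbit it is Galois theory, since $b_\psi$ can be any element of $\cS$ fixed by the
stabilizer of $\psi$. Hence $a_y=0$ unless $y$ is relevant.

Let $f\in\cC$ map into $\VV(\tD_w)\subset\VV(\Xi_j)$. As $\cR\to\cS$ is onto, it suffices
to bound $\phi(1\otimes f)$. The element $f$ kills the cyclic module $\VV(\Xi_{j-1})$, so
$f_y=0$ for $y\in\{w_1,\dots,w_{j-1}\}$. Thus $\phi(1\otimes f)$ is zero if $w$ is not
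relevant, and equals $a_wf_w$ if it is. In the second case we bound the two factors.

\emph{Zeros of $f_w$.} For every root $\beta$ we have
$f_w\equiv f_{ws_\beta}\pmod{\beta^\vee}$. If $\beta>0$ and $w\beta<0$, then
$\ell(ws_\beta)<\ell(w)$, so $f_{ws_\beta}=0$. Hence $e_w$ divides $f_w$ in $\cR$.

\emph{Poles of $a_w$.} The operator $D=\sum_ya_yy^{-1}$ preserves $\cS$. For
$z\in W^\sigma$ and $u\in\cS$, so does
\[
D\circ u-z^{-1}(u)D=\sum_ya_y\big(y^{-1}(u)-z^{-1}(u)\big)y^{-1},
\]
which has no term $y=z$. Remove in this way each $z\ne w$ with $a_z\ne0$, and evaluate at
$1$. We obtain $a_w\prod_zI_z\subset\cS$, where $I_z$ is generated by the elements
$w^{-1}(u)-z^{-1}(u)$. This is the ideal of the fixed space of $t=z^{-1}w$. It has height
at least two unless $t$ is a reflection, in which case $I_z=(h_t)$. In that case $z=wt$ is
relevant and precedes $w$, so $h_t$ is one of the factors of $h_{\chi,w}$. Thus
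$h_{\chi,w}a_w$ lies in every height one localization of $\cS$, and hence in $\cS$.
\end{proof}

\begin{Prop}\label{p:hom}
For $\cK\in\Tilt(\cH)$, the functor $\VV_\RR$ induces an injection $H(\cK)\to H'(\cK)$. It
is a bijection if $G_\RR$ is nice.
\end{Prop}
\begin{proof}
By Lemma \ref{l:bruhat}, $\Hom^\bullet(\cL_\chi\star\tD_w,\cL_{\chi'})$ is $\cS$ in degree
$0$ if $w$ is relevant, and is zero otherwise. So $H$ is exact on \eqref{e:filt}, and
$H(\cK_j)$ is free over $\cS=\End(\cL_{\chi'})$.

By (V2) and Proposition \ref{p:module}, $\VV_\RR$ sends $H(\cK_j)$ to $\cR$-linear maps
$\cS_\chi\otimes_\cR\VV(\cK_j)\to\cS_{\chi'}$. We check that they are $\cB_0$-linear. The
endomorphisms of $\cL_\chi$ and $\cL_{\chi'}$ make $H(\cK_j)$ a module over
$\cS\otimes_{\cR^W}\cS$. For $b\in\cB_0$, the element $b_\chi\otimes1-1\otimes b_{\chi'}$
acts on each nonzero $H(\tD_w)$ by $w^{-1}(b_\chi)-b_{\chi w}=0$. So it is nilpotent on
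$H(\cK_j)\otimes_\cS\FF$. By \eqref{e:generic} this is a module over a product of fields,
so the element acts by zero, as required.

We now have a commutative diagram with exact rows:
\[
\begin{CD}
0@>>>H(\cK_{j-1})@>>>H(\cK_j)@>>>H(\tD_w)^{\oplus m}@>>>0\\
@. @VVV @VVV @VVV\\
0@>>>H'(\cK_{j-1})@>>>H'(\cK_j)@>>>H'(\tD_w)^{\oplus m}
\end{CD}
\]
If $w$ is not relevant, then $H(\tD_w)=0$. If $w$ is relevant, then
$\cS_\chi\otimes_\cR\cR_w\cong\cS_{\chi'}$, so $H(\tD_w)\to H'(\tD_w)$ is a linear map
$\cS\to\cS$. Its image contains the scalar $\VV_\RR(f_{\chi,w})$. Any element killing the
cone of $f_{\chi,w}$ kills the cokernel of this scalar. So, by Proposition \ref{p:int}, the
scalar divides $e_w$, and it divides $e_w/h_{\chi,w}$ if $G_\RR$ is nice.

Thus the right vertical arrow is always injective. If $G_\RR$ is nice, its image contains
the image of $H'(\cK_j)$, by Lemma \ref{l:lead}. Both assertions follow by induction on $j$.
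\end{proof}

\subsection{Proof of Theorem \ref{t:main}}
Let $\cK,\cK'\in\Tilt(\cH)$, and let $\cK^*$ be dual to $\cK'$. In every right module
category over $\Tilt(\cH)$ there are isomorphisms
$\Hom(A,A'\star\cK')\cong\Hom(A\star\cK^*,A')$, and module functors respect them. Apply this
to $\VV_\RR$ and to the forgetful functor $\rmod\cB\to\rmod\cR$. Proposition \ref{p:hom} for
$\cK\star\cK^*$ then shows that $\VV_\RR$ induces an injection
\[
\Hom(\cL_\chi\star\cK,\cL_{\chi'}\star\cK')\to
\Hom_\cB\big(\cS_\chi\otimes_\cR\VV(\cK),\ \cS_{\chi'}\otimes_\cR\VV(\cK')\big),
\]
which is a bijection if $G_\RR$ is nice. This defines $\VV_\RR^\sharp$ on the objects
$\cL_\chi\star\cK$. It extends to their sums and summands, that is, to $\Tilt(\cM)$ by
Proposition \ref{p:gen}. The isomorphisms of Proposition \ref{p:module} are $\cB$-linear for
$\cF=\cL_\chi\star\cK$ by associativity, and then for all tilting $\cF$ by naturality. This
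proves (1), and full faithfulness for nice groups.

Suppose $G_\RR$ is not nice. Then some real simple root $\alpha_s$ is positive on $T(\RR)$.
The trivial character $1$ is fixed by $s$, so $\cB_0$ acts on $\cS_1$ through $\cS^s$. Since
$\cS$ is free of rank two over $\cS^s$ and $\cS^s\otimes_{\cR^s}\cR=\cS$, we get
\[
\VV_\RR^\sharp(\cL_1\star\cT_s)=\cS_1\otimes_{\cR^s}\cR\cong\cS_1^{\oplus2}
=\VV^\sharp_\RR(\cL_1^{\oplus2}).
\]
But $\cL_1\star\cT_s$ is not supported on $\wt O_0$, because $\kk_1\star\Delta_s$ has stalk
$H^\bullet(S^1,\kk)[1]$ on the discs. So $\VV_\RR^\sharp$ is not fully faithful. This
completes (2).

Finally, let $G_\RR$ be nice. We have $\cB=\prod_a\cB^a$ over the orbits $a\subset\LS$, where
$\cB^a=\cS^{W^\sigma_\chi}\otimes_{\cR^W}\cR$ for $\chi\in a$ with stabilizer
$W^\sigma_\chi$. Each $\cB^a$ is local. Averaging over $W_\chi^\sigma$ exhibits it as a
summand of $\cS_\chi\otimes_{\cR^W}\cR=\VV_\RR^\sharp(\cL_\chi\star\Xi)$. By (2),
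$\cL_\chi\star\Xi$ has an indecomposable summand $\cT^a$ with
$\VV_\RR^\sharp(\cT^a)\cong\cB^a$. Using (2) again,
\[
\End\Big(\bigoplus_a\cT^a\Big)\cong\cB,\qquad
\Hom\Big(\bigoplus_a\cT^a,-\Big)\cong\Hom_\cB(\cB,\VV_\RR^\sharp(-))=\VV_\RR^\sharp .
\]
By Yoneda's lemma $\bigoplus_a\cT^a\cong\cQ$, so this object corepresents $H^0\VV_\RR$ on all
of $\cM$.

It remains to identify the blocks. The decomposition of $\cB$ splits $\Tilt(\cM)$ into
orthogonal summands indexed by $a$. It therefore splits $\cM$, because tilting objects
generate $\cM$ and have no morphisms of nonzero degree. The summand $a$ does not split
further, since the indecomposable object $\cT^a$ maps nontrivially to each of its nonzero
tilting objects. This proves (3). \qed

\end{document}
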